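\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\TrFl}{TrFl}
\DeclareMathOperator{\FlDr}{FlDr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{Sharp stability of the nonnegative tropical flag variety}
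\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boretsky, Eur and Williams proved that for consecutive ranks $\br=(a,\dots,b)$, the nonnegative tropical flag variety $\TrFl_{\br;n}^{\geq0}$ equals the nonnegative flag Dressian. We prove a quantitative form of their theorem. Let $k=\min(b,n-a)$. If a vector supported on a flag matroid satisfies the three-term positive-tropical Pl\"ucker relations up to an error $\delta$, then it lies within $O(k^2n\,\delta)$ of $\TrFl_{\br;n}^{\geq0}$ in every coordinate. We construct vectors that satisfy all Pl\"ucker relations up to $\delta$ and whose distance has order at least $k^3\delta$. Hence the optimal constant has order $n^3$ for complete flags, and whenever $k$ is proportional to $n$. For fixed $k\ge2$ we show that it has order $\log n$. For vectors with finite coordinates we determine it in all consecutive ranks up to a factor of order $\log(2n/k)$.
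\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Positivity makes the tropical geometry of Grassmannians and flag varieties much simpler. The positive tropical Grassmannian \cite{SW05} is cut out by the three-term Pl\"ucker relations \cite{SW21,AHLS}, and the same is true for complete flags \cite{JLLO,Bor}. Boretsky, Eur and Williams \cite{BEW} extended these results to all flag varieties of consecutive ranks and to all supports. Their theorem applies to vectors that satisfy the relations exactly. Here we show that it survives when each relation holds only approximately, and we measure how much the errors can be amplified. Although there are exponentially many relations, the amplification is at most cubic in $n$, and it can be cubic.

\medskip
Let $[n]=\{1,\dots,n\}$ and $\TT=\RR\cup\{\infty\}$, and abbreviate $S\cup\{i,j\}$ to $Sij$. Throughout, we fix
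\[
\br=(a,a+1,\dots,b),\qquad 1\le a\le b\le n-1,\qquad k=\min(b,n-a).
\]
A \emph{weight} of ranks $\br$ is a $\TT$-valued function $\mu$ on the subsets of $[n]$ whose size is in $\br$, with at least one finite value in each rank. It is \emph{finite} if it never takes the value $\infty$. Its \emph{support} is $(M_a,\dots,M_b)$, where $M_d$ consists of the $d$-sets on which $\mu$ is finite. The support is a \emph{flag matroid} if each $M_d$ is the set of bases of a matroid and is a quotient of the next one \cite{BGW03}.

We write $\TrFl_{\br;n}^{\geq0}$ for the closure of the set of weights $I\mapsto \operatorname{val}(p_I)$. Here $p$ ranges over the Pl\"ucker vectors of flags over Puiseux series whose nonzero coordinates have positive leading coefficient. This is the nonnegative tropical flag variety of \cite[Proposition 3.6]{BEW}, except that we do not pass to projective classes.

The \emph{Pl\"ucker relations} are
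\begin{equation}\label{eq:long}
\sum_{j\in J\setminus I}(-1)^{|\{x\in I\triangle J\,:\,x<j\}|}\,p_{I\cup j}\,p_{J\setminus j}=0,
\qquad |I|=r-1,\quad |J|=s+1,\quad a\le r\le s\le b.
\end{equation}
They include the \emph{three-term relations}, in which $h<i<j<l$ lie outside $S$:
\begin{align}
p_{Shj}\,p_{Sil}&=p_{Shi}\,p_{Sjl}+p_{Shl}\,p_{Sij},\label{eq:GP}\\
p_{Sj}\,p_{Sil}&=p_{Si}\,p_{Sjl}+p_{Sl}\,p_{Sij}.\label{eq:inc}
\end{align}
There is at least one three-term relation precisely when $k\ge2$.

\begin{defn}
For a relation \eqref{eq:long}, let $\mu_+$ and $\mu_-$ be the minima of $\mu(I\cup j)+\mu(J\setminus j)$ over the positive terms and over the negative terms. The \emph{defect} of the relation at $\mu$ is $|\mu_+-\mu_-|$, where $\infty-\infty=0$. Let $\delta(\mu)$ be the largest defect of a Pl\"ucker relation, and $\delta_3(\mu)$ the largest defect of a three-term relation. Finally, let
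\[
\dist(\mu)=\inf_{\nu\in\TrFl_{\br;n}^{\geq0}}\ \max_I|\mu(I)-\nu(I)|.
\]
Only weights $\nu$ with the same support as $\mu$ are at finite distance from $\mu$.
\end{defn}

The nonnegative flag Dressian $\FlDr_{\br;n}^{\geq0}$ is the set of weights with $\delta=0$. In this language, the result that we strengthen reads as follows.

\begin{thm}[{\cite[Theorem A and Proposition 3.9]{BEW}}]\label{thm:BEW}
For a weight $\mu$ of consecutive ranks $\br$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\mu\in\TrFl_{\br;n}^{\geq0}$;
\item $\delta(\mu)=0$;
\item the support of $\mu$ is a flag matroid and $\delta_3(\mu)=0$;
\item $\mu$ induces a coherent subdivision of the Minkowski sum of the polytopes of its support into flag positroid polytopes of ranks $\br$.
\end{enumerate}
\end{thm}

We call such weights \emph{exact}. Our main theorem compares the three quantities whose vanishing is expressed by (i), (ii) and (iii). In it, and everywhere below, $c$ and $C$ denote positive absolute constants.

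\begin{mainthm}\label{thm:A}
Let $\br$ be a sequence of consecutive ranks with $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item\label{A:up} Every weight $\mu$ whose support is a flag matroid satisfies
\[
\delta_3(\mu)\ \le\ \delta(\mu)\ \le\ 4\dist(\mu)\ \le\ C\,k^2n\,\delta_3(\mu).
\]
\item\label{A:low} There is a finite weight $\mu$ with $\dist(\mu)\ge c\,k^3\,\delta(\mu)>0$.
\end{enumerate}
\end{mainthm}

The case $\delta_3(\mu)=0$ of part \ref{A:up} is the equivalence of (i), (ii) and (iii), which we use as an input. Part \ref{A:low} shows that the loss $k^3$ cannot be avoided, even if all of the relations \eqref{eq:long} hold approximately. When $k$ is much smaller than $n$, the upper bound can be improved.

\begin{mainthm}\label{thm:B}
Let $\br$ be a sequence of consecutive ranks with $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item\label{B:finite} Every finite weight satisfies $\dist(\mu)\le C\,k^3\log(2n/k)\,\delta_3(\mu)$.
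\item\label{B:up} Every weight whose support is a flag matroid satisfies $\dist(\mu)\le C_k(\log n)\,\delta_3(\mu)$.
\item\label{B:low} There is a finite weight with $\dist(\mu)\ge c_k(\log n)\,\delta_3(\mu)>0$.
\end{enumerate}
The positive constants $c_k$ and $C_k$ depend only on $k$.
\end{mainthm}

Let $K(\br,n)$ be the least constant such that $\dist(\mu)\le K(\br,n)\,\delta_3(\mu)$ whenever the support of $\mu$ is a flag matroid. The two theorems give its order at both ends of the range.

\begin{cor}
If $k\geq 2$ and $k/n$ is bounded below, then $K(\br,n)=\Theta(n^3)$. This applies to complete flags and to Grassmannians of rank $\lfloor n/2\rfloor$. If $k\ge2$ is fixed, then $K(\br,n)=\Theta(\log n)$.
\end{cor}

There is also a consequence for subdivisions.

\begin{cor}
Let $\mu$ be supported on a flag matroid, with $\delta_3(\mu)<\infty$. After changing each finite coordinate of $\mu$ by at most $Ck^2n\,\delta_3(\mu)$, one can make every face of the induced subdivision a flag positroid polytope. For some $\mu$, a change of $ck^3\delta_3(\mu)$ in some coordinate is necessary.
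\end{cor}

\begin{proof}
Combine Theorem \ref{thm:A} with the equivalence of (i) and (iv) in Theorem \ref{thm:BEW}.
\end{proof}

The closest earlier estimate known to us is Gromov's tree approximation theorem \cite{Gro87}: a $\delta$-hyperbolic metric on $n$ points is within $O(\delta\log n)$ of a tree metric. This is the unsigned rank $2$ analogue of Theorem \ref{thm:B}. For modular set functions, the corresponding stability theorem is due to Kalton and Roberts \cite{KR83}. Baker, Huh, Kummer and Lorscheid \cite{BHKL} study the topology of spaces of vectors that satisfy the unsigned Pl\"ucker relations up to a bounded error, in the form of matroids over triangular hyperfields. For the case of non-consecutive ranks, which we do not treat, see \cite{Ola23}.

For fixed $n$, the finiteness of $K(\br,n)$ is a formal consequence of Theorem \ref{thm:BEW} (Lemma \ref{lem:cones}). The content of our results is the dependence on $n$ and $k$. Solving the three-term relations recursively, as in \cite{DKK09}, and estimating each step separately gives a bound that is exponential in $n$. We instead control the effect of each single error on the final answer.

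Between the two ends of the range our bounds do not match. They differ by a factor of order $\log(2n/k)$ for finite weights, and by a factor of order at most $n/k$ in general.

\begin{ques}
What is the order of $K(\br,n)$ when both $k$ and $n/k$ tend to infinity?
\end{ques}

We proceed in five steps. Section \ref{sec:background} collects background and reduces the upper bounds to the ranks $1,\dots,k$. In Section \ref{sec:flips} we treat finite weights, by following errors along a sequence of flips of weakly separated collections. Section \ref{sec:support} passes to arbitrary supports and proves Theorem \ref{thm:A}\ref{A:up}. Section \ref{sec:log} proves the logarithmic upper bounds, together with a version for real Pl\"ucker coordinates. The two lower bounds are in Section \ref{sec:lower}.

\section{Background on three-term relations and weak separation}\label{sec:background}

\subsection{Two reductions}

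Changing every coordinate by at most $\eta$ changes each defect by at most $4\eta$. This proves the first two inequalities of Theorem \ref{thm:A}\ref{A:up}. For the remaining upper bounds we may assume $\delta_3(\mu)<\infty$.

The next lemma is an instance of Hoffman's error bound \cite{Hof52}. We allow the ranks $0$ and $n$ in it.

\begin{lem}\label{lem:cones}
For each $N$ there is a constant $\Gamma_N$ with the following property. If $\mu$ is a weight on at most $N$ elements with $\delta_3(\mu)<\infty$, then there is a weight $\nu$ with the same support such that $\delta_3(\nu)=0$ and $\max_I|\mu(I)-\nu(I)|\le \Gamma_N\,\delta_3(\mu)$.
\end{lem}

\begin{proof}
There are finitely many supports, so fix one. The weights with this support form a real vector space. It is covered by finitely many polyhedral cones on each of which $\delta_3$ is linear and nonnegative. Write $\mu=\sum t_ig_i$ with $t_i\ge0$, where the $g_i$ are fixed generators of one such cone. Let $\nu$ be the sum of the terms with $\delta_3(g_i)=0$. Then $\delta_3(\nu)=0$, and $\|\mu-\nu\|_\infty/\delta_3(\mu)$ is at most the largest ratio $\|g_i\|_\infty/\delta_3(g_i)$ among the other generators.
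\end{proof}

The map $\mu\mapsto(I\mapsto\mu([n]\setminus I))$ permutes the three-term relations and preserves flag matroids. By Theorem \ref{thm:BEW} it preserves $\dist$. It also exchanges $b$ and $n-a$, so \emph{in the upper bounds we may assume $k=b$}. By the next lemma we may also assume $a=1$.

\begin{lem}\label{lem:extend}
Let $a\ge2$, and let $\mu$ be supported on a flag matroid. Then $\mu$ extends to a weight of ranks $(a-1,\dots,b)$, supported on a flag matroid, with the same value of $\delta_3$. If $\mu$ is finite, the extension can be chosen finite.
\end{lem}

\begin{proof}
Let $z$ be the largest non-loop of $M_a$. For $|J|=a-1$, put $\mu(J)=\mu(Jz)$ if $z\notin J$, and $\mu(J)=\infty$ otherwise. The new matroid is $M_a/z$ with $z$ added as a loop, which is a quotient of $M_a$. Each new relation \eqref{eq:GP} is an old one or has only infinite terms. A new relation \eqref{eq:inc} has only infinite terms if $z\in S$ or $l>z$. Otherwise, if $l=z$, it has one equal term on each side and one infinite term. If $l<z$, it is the old relation \eqref{eq:GP} for $(S;i,j,l,z)$.

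If $\mu$ is finite, put instead $\mu(J)=\mu(J\cup z(J))-L\,z(J)$, where $z(J)=\max([n]\setminus J)$ and $L$ is large. Consider a new relation, and let $z=z(S)\ge l$.

Suppose $z>l$. Then the relation has the same defect as the old relation \eqref{eq:GP} for $(S;i,j,l,z)$ or $(Sz;h,i,j,l)$, according to its type.

Suppose $z=l$. In \eqref{eq:inc}, the left-hand term equals the first term on the right, and the remaining term is larger. For \eqref{eq:GP}, let $z'=z(Sl)\ge j$. If $z'>j$, the defect is that of the old relation for $(Sl;h,i,j,z')$. If $z'=j$, the left-hand term equals the last term, and the remaining term is larger.
\end{proof}

\subsection{Background on weakly separated collections}

Let $N$ be a cyclically ordered finite set. Two $d$-subsets $I,J$ of $N$ are \emph{weakly separated} if no four cyclically ordered elements lie alternately in $I\setminus J$ and $J\setminus I$. A \emph{cluster} is a maximal collection of pairwise weakly separated $d$-subsets. For $z\in N$, let $\cR(z)$ consist of the $d$-sets that are the union of a possibly empty cyclic interval beginning at $z$ and another cyclic interval. We use the following results.

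\begin{thm}\label{thm:clusters}\leavevmode
\begin{enumerate}
\item \cite{Sco06,OPS15} Every cluster contains all cyclic intervals of size $d$. The collections $\cR(z)$, and their mirror images, are clusters. If $h,i,j,l$ are cyclically ordered and a cluster contains $Shj$, $Shi$, $Sij$, $Sjl$ and $Shl$, then replacing $Shj$ by $Sil$ gives a cluster. This operation is a \emph{flip}.
\item \cite{OPS15,OS17} Any two clusters are connected by flips. If both contain $J$, the flips can be chosen so that $J$ is never removed.
\item \cite{Sco06,OPS15,FZ02,LS15} The Pl\"ucker coordinates indexed by a cluster are algebraically independent on the cone over the Grassmannian. Every Pl\"ucker coordinate is a Laurent polynomial in them with positive coefficients.
\end{enumerate}
\end{thm}

Let $\lambda$ be a finite weight of rank $d$ on $N$ and let $\cC$ be a cluster. Tropicalizing the Laurent polynomials in (3) gives a finite exact weight $\lambda_{\cC}$ that agrees with $\lambda$ on $\cC$. By (2), it is the only one.

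For flags, the intervals of $[n]$ play the role of a cluster. The following is known from \cite{DKK09}. We include the proof because we need its construction.

\begin{lem}\label{lem:intervals}
For a finite weight $\lambda$ of ranks $(1,\dots,d)$, there is a unique finite exact weight $\overline\lambda$ that agrees with $\lambda$ on all intervals. For fixed $n$, the map $\lambda\mapsto\overline\lambda$ is Lipschitz, and it commutes with forgetting the top rank.
\end{lem}

\begin{proof}
If $J$ is not an interval, let $i=\min J$ and $l=\max J$, choose $j\notin J$ between them, and put $S=J\setminus\{i,l\}$. The tropicalization of \eqref{eq:inc} expresses $\overline\lambda(J)$ through five sets of smaller diameter and no larger size. This gives everything except existence.

For existence, use the ground set $N=[1-d,n]$. For $J\subseteq[n]$ with $1\le|J|\le d$, put
\[
\widehat J=[\,|J|-d+1,\,0\,]\cup J .
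\]
Define $\widehat\lambda(\widehat J)=\lambda(J)$, and let $\widehat\lambda=0$ on all other $d$-subsets of $N$. Every three-term relation among the sets $J$ is a relation \eqref{eq:GP} among the sets $\widehat J$. Let $\cC_0$ be the cluster of all unions of a possibly empty cyclic interval ending at $0$ and another cyclic interval. It contains $\widehat J$ for each interval $J$. Hence $\overline\lambda(J)=\widehat\lambda_{\cC_0}(\widehat J)$ works.
\end{proof}

\section{Propagation of errors along flips}\label{sec:flips}

\subsection{The effect of one flip}

The basic observation is that an error in a flip between simple enough sets is never amplified.

\begin{lem}\label{lem:oneflip}
Let $\cC'$ be obtained from $\cC$ by flipping $J$ to $J'$, where each of $J$ and $J'$ is a union of two disjoint cyclic intervals. If the relation of this flip has defect $\delta$ at a finite weight $\lambda$, then $|\lambda_{\cC}(I)-\lambda_{\cC'}(I)|\le\delta$ for every $I$.
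\end{lem}

\begin{proof}
We show that in the Laurent expansion of $p_I$ in $\cC$, every exponent of $p_J$ lies in $\{-1,0,1\}$. Write $\ord$ for the lowest exponent of $p_J$ in such an expansion.

First, $\ord p_K=0$ for every $K\ne J$ that is weakly separated from $J$. Indeed, by Theorem \ref{thm:clusters}(2) we can reach $K$ from $\cC$ by flips that keep $J$. In each flip, $p_J$ occurs in at most one of the two monomials on the right of \eqref{eq:GP}. Since all coefficients are positive, each new coordinate has order $0$.

Next, write $J=J_1\sqcup J_2$ with $J_1,J_2$ cyclic intervals. Represent a generic point of the Grassmannian by a matrix whose columns in $J$ form an identity matrix, and index its rows by $J$. Up to sign, $p_I/p_J$ is the minor with rows $J\setminus I$ and columns $I\setminus J$. Laplace expansion along the rows $J_1\setminus I$ gives
\[
p_I\,p_J=\sum\pm\,p_{K_1}p_{K_2},\qquad\text{where } J\setminus K_1\subseteq J_1\text{ and } J\setminus K_2\subseteq J_2 .
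\]
The cyclic interval $J_s$ contains $J\setminus K_s$ and misses $K_s\setminus J$. So $K_1$ and $K_2$ are weakly separated from $J$, and $\ord p_I\ge-1$.

In the same way, all exponents of $p_{J'}$ in the expansion in $\cC'$ are at least $-1$. Since $p_Jp_{J'}$ is a binomial in the coordinates of $\cC\cap\cC'$, all exponents of $p_J$ in the expansion in $\cC$ are at most $1$.

Thus, for a finite exact weight, the value at $I$ is a $1$-Lipschitz function of the value at $J$ when the other values on $\cC$ are fixed. The weights $\lambda_\cC$ and $\lambda_{\cC'}$ agree on $\cC\setminus\{J\}$, and they differ at $J$ by exactly $\delta$.
\end{proof}

\subsection{A short sequence of flips}

In order to treat arbitrary supports later, we keep track of which relations are used.

\begin{defn}\label{def:simple}
Let $I\subseteq[n]$. A three-term relation is \emph{$(I,\ell)$-simple} in either of two cases:
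\begin{itemize}
\item each of its six sets is a union of at most $\ell$ intervals;
\item its six sets have size $|I|$, and for some $x_0$ each of them is the union of $I\cap[1,x_0)$ and at most $\ell$ intervals of $[x_0,n]$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:flips}
Let $\lambda$ be a finite weight of ranks $(1,\dots,b)$, and let $1\le|I|=d\le b$. If every $(I,3)$-simple relation has defect at most $\delta$ at $\lambda$, then $|\overline\lambda(I)-\lambda(I)|\le d^2n\,\delta$.
\end{prop}

\begin{proof}
Reversing the order of $[n]$ preserves intervals and three-term relations. So we may prove the mirror statement, in which the sets of a simple relation share a final part of $I$ instead of an initial part. We may assume $d\ge2$.

\emph{Advancing a row.} Consider a ground set that is an interval of integers with largest element $n'$. For $0\le s\le d$ put
\[
K(x,s,y)=[x,x+s)\cup[y,y+d-s),\qquad x+s\le y\le n'-d+s+1 .
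\]
For fixed $x$ and $s$, call these sets \emph{row $(x,s)$}. Rows with $s=0$ or $s=d$ consist of intervals, and the first member of every row is an interval. The other members determine $(x,s,y)$.

Let $1\le s\le d-1$, and suppose that a cluster contains the rows $(x,s)$, $(x,s+1)$ and $(x+1,s-1)$. For $y=x+s+1,\dots,n'-d+s$ in turn, we can flip $K(x,s,y)$ to $K(x+1,s,y+1)$. This flip has $(h,i,j,l)=(x,\,x+s,\,y,\,y+d-s)$, and the four sets that it requires are
\[
K(x,s+1,y+1),\qquad K(x+1,s-1,y),\qquad K(x,s,y+1),\qquad K(x+1,s,y).
\]
The first three are present by assumption, and the last is an interval or was just created. The resulting cluster contains row $(x+1,s)$, and no other row has lost a member. We say that row $s$ has been \emph{advanced} from $x$ to $x+1$. This takes $n'-d-x$ flips, and Lemma \ref{lem:oneflip} applies to each of them.

\emph{Step 1: from the flag to rank $d$.} Use $N=[1-d,n]$, $\widehat\lambda$ and $\cC_0$ from the proof of Lemma \ref{lem:intervals}. Then $\widehat\lambda_{\cC_0}(I)=\overline\lambda(I)$, and $\cC_0$ contains row $(1-s,s)$ for every $s$. For $x=2-d,\dots,0$ in turn, advance the rows $s=1-x,\dots,d-1$ from $x$ to $x+1$, in increasing order of $s$. The three required rows are present each time.

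These flips have $x\le0<x+s$. So their six sets have the form $\widehat J$, and their relations are relations \eqref{eq:inc} for $\lambda$ among unions of at most two intervals. There are at most $\binom d2n$ of them. The final cluster contains every row $(1,s)$, and these rows form the cluster $\cR(1)$ of $[n]$. Writing $\lambda$ also for its rank $d$ part, we get
\[
|\overline\lambda(I)-\lambda_{\cR(1)}(I)|\le\tbinom d2n\,\delta .
\]

\emph{Step 2: removing the elements $n,n-1,\dots,1$.} For $0\le z\le n$, let $I_z=I\cap[1,z]$. Define a weight of rank $|I_z|$ on $[1,z]$ by $\lambda^z(J)=\lambda(J\cup(I\setminus I_z))$, and put $v_z=(\lambda^z)_{\cR(1)}(I_z)$. If $[1,z]$ has only one subset of size $|I_z|$, this means $v_z=\lambda(I)$. Thus $v_n=\lambda_{\cR(1)}(I)$ and $v_0=\lambda(I)$.

If $z\notin I$, then the cluster $\cR(1)$ of $[1,z]$ contains the cluster $\cR(1)$ of $[1,z-1]$. Restrictions of exact weights are exact, so $v_z=v_{z-1}$.

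If $z\in I$, temporarily rename $z$ as $0$. Advancing the rows $1,\dots,|I_z|-1$ from $0$ to $1$ turns $\cR(z)$ into $\cR(1)$, in at most $(|I_z|-1)n$ flips. The sets involved are unions of at most two cyclic intervals of $[1,z]$, hence of at most three intervals. Therefore
\[
|v_z-(\lambda^z)_{\cR(z)}(I_z)|\le(|I_z|-1)\,n\,\delta .
\]
The cluster $\cR(z)$ contains $Jz$ for every $J$ in the cluster $\cR(1)$ of $[1,z-1]$ in rank $|I_z|-1$. Hence $(\lambda^z)_{\cR(z)}(I_z)=v_{z-1}$.

The errors in Step 2 add up to at most $\binom d2n\,\delta$, and the proposition follows.
\end{proof}

Together with the reductions of Section \ref{sec:background}, this already gives $\dist(\mu)\le k^2n\,\delta_3(\mu)$ for every finite weight.

\section{From finite weights to flag positroids}\label{sec:support}

In this section $\mu$ has ranks $(1,\dots,b)$, its support $(M_1,\dots,M_b)$ is a flag matroid, and $\delta_3(\mu)<\infty$. We replace the infinite coordinates of $\mu$ by large finite ones. This is the tropical form of the familiar device of multiplying by a totally positive matrix close to the identity. The difficulty is to choose the matrix so that the defects we need grow by only a bounded factor.

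\subsection{Regularizing a weight}

For $J\subseteq[n]$, let $H_J(x)=|J\cap[1,x]|$. For sets $B$ and $J$ of equal size, put
\[
\cost(B,J)=\sum_{x=1}^{n-1}\theta_x\,|H_B(x)-H_J(x)|,\qquad \theta_x=(n+1)^{n-x}.
\]
For a weight $\nu$ and a positive integer $L$, define the finite weight
\[
\nu^L(J)=\min_{|B|=|J|}\big(\nu(B)+L\cost(B,J)\big).
\]

\begin{lem}\label{lem:regexact}
If $\nu$ is exact, then so is $\nu^L$.
\end{lem}

\begin{proof}
In a matrix over Puiseux series, add $t^{L\theta_x}$ times column $x$ to column $x+1$. This replaces $p_J$ by $p_J+t^{L\theta_x}p_{(J\setminus(x+1))\cup x}$ when $x+1\in J$ and $x\notin J$, and it fixes the other Pl\"ucker coordinates. So it preserves nonnegativity. Its tropicalization is continuous, and therefore preserves $\TrFl^{\ge0}_{\br;n}$. The same holds with $x$ and $x+1$ interchanged.

Apply all these operations cyclically, sufficiently many times. The result is $J\mapsto\min_B(\nu(B)+L\,\rho(B,J))$, where $\rho(B,J)$ is the least total price of moving from $B$ to $J$ when an exchange of $x$ and $x+1$ has price $\theta_x$. Such an exchange alters only $H(x)$, and by one. Hence $\rho\ge\cost$. Equality is attained by lowering $H_B$ to $\min(H_B,H_J)$ and then raising it to $H_J$, one unit at a time.
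\end{proof}

Minimizing $\cost(B,J)$ over the bases $B$ of $M_{|J|}$ amounts to minimizing the vector $(|H_B(x)-H_J(x)|)_x$ lexicographically. Given $B\cap[1,x)$, the two decisions about $x$ give different values of the $x$th entry. So there is a unique minimizer $B(J)$. Put $\omega(J)=\cost(B(J),J)$, which vanishes exactly when $J$ is a basis. For all large $L$,
\begin{equation}\label{eq:reg}
\mu^L(J)=\mu(B(J))+L\,\omega(J).
\end{equation}

\subsection{Simple relations involve nearby bases}

\begin{lem}\label{lem:near}
Let $I$ be a basis of $M_{|I|}$, and let $J,J'$ be two of the sets in an $(I,\ell)$-simple relation. Then $|B(J)\triangle B(J')|$ is bounded by a function of $\ell$ alone.
\end{lem}

\begin{proof}
For a matroid $M$ and a word $\sigma\in\{0,1\}^n$, build a basis $G_M(\sigma)$ by scanning $x=1,\dots,n$. Include $x$ if $\sigma_x=1$ and exclude it if $\sigma_x=0$, unless this decision cannot be completed to a basis, in which case make the opposite one. Equivalently, $G_M(\sigma)$ is the heaviest basis when $x$ has weight $(2\sigma_x-1)2^{-x}$. We use three facts.
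\begin{enumerate}[label=(\roman*)]
\item $G_{M_m}(\sigma)\subset G_{M_{m+1}}(\sigma)$, because greedy bases of a flag matroid are nested.
\item Changing one letter $\sigma_x$ changes $G_M(\sigma)$ by at most one exchange. Indeed, if $x$ is not a loop or coloop, the optimum is the greedy basis of $M\setminus x$, or the greedy basis of $M/x$ together with $x$. These two greedy bases are nested.
\item The decisions on $[1,x]$ depend only on $\sigma_1,\dots,\sigma_x$. They do not change if a letter is replaced by the decision that was actually made.
\end{enumerate}

Put $B=B(J)$ and $g(x)=H_J(x)-H_B(x-1)$. Then $B=G_{M_{|J|}}(\sigma)$, where $\sigma_x=1$ if and only if $g(x)\ge1$. Note that
\[
g(x+1)-g(x)=\mathbf 1_J(x+1)-\mathbf 1_B(x).
\]
So $g$ is nondecreasing on an interval contained in $J$, and nonincreasing on an interval disjoint from $J$. Define $B'$, $g'$ and $\sigma'$ from $J'$ in the same way.

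Take $x_0$ as in Definition \ref{def:simple}, with $x_0=1$ in its first case. Since $I$ is a basis, $B$ and $B'$ both agree with $I$ on $[1,x_0)$, and $\sigma=\sigma'$ there. By the monotonicity of $g$ and $g'$, we can cut $[x_0,n]$ into at most $3(4\ell+1)$ intervals on which $\mathbf 1_J$, $\mathbf 1_{J'}$, $\sigma$ and $\sigma'$ are all constant.

We process these intervals from left to right, and modify the two words as permitted by (iii) so that they differ in few positions. Suppose that the modified words differ in $q$ positions before the interval $Y$. Complete both words by a common suffix. By (i)--(iii), $B$ and $B'$ differ in at most $2q+1$ elements before $Y$. As $|J\triangle J'|\le4$, we get $|g-g'|\le2q+5$ at the first element of $Y$.

If $\sigma=\sigma'$ on $Y$, or if $Y\subseteq J\triangle J'$, leave the words alone on $Y$. This adds at most $4$ differences. Otherwise we may assume that $\sigma=1$ and $\sigma'=0$ on $Y$, so that $g\ge1$ and $g'\le0$ throughout $Y$. There are two cases.
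\begin{itemize}
\item Suppose $Y\subseteq J\cap J'$. Then $g'$ starts at $-(2q+4)$ or above, and it increases after each element that $B'$ omits. So $B'$ omits at most $2q+5$ elements of $Y$. Replace $\sigma'$ by $\mathbf 1_{B'}$ on $Y$.
\item Suppose $Y$ is disjoint from $J\cup J'$. Then $g$ starts at $2q+5$ or below, and it decreases after each element of $B$. So $B$ contains at most $2q+5$ elements of $Y$. Replace $\sigma$ by $\mathbf 1_B$ on $Y$.
\end{itemize}
In every case $q$ grows to at most $3q+5$. The final value of $q$ is therefore bounded in terms of $\ell$, and $|B\triangle B'|\le2q+1$.
\end{proof}

\begin{prop}\label{prop:local}
There is a constant $\Lambda_\ell$, depending only on $\ell$, with the following property. For all large $L$ and every basis $I$, each $(I,\ell)$-simple relation has defect at most $\Lambda_\ell\,\delta_3(\mu)$ at $\mu^L$.
\end{prop}

\begin{proof}
Let $J_1,\dots,J_6$ be the sets in the relation. Let $S_0$ be the intersection of the bases $B(J_s)$, and let $S_0\sqcup Z$ be their union. By Lemma \ref{lem:near}, $|Z|$ is bounded in terms of $\ell$.

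In the one or two ranks that occur in the relation, restrict $\mu$ to the sets between $S_0$ and $S_0\cup Z$. This gives a weight on the ground set $Z$. Its support is a minor of a flag matroid, hence a flag matroid, and its three-term defects are among those of $\mu$. Lemma \ref{lem:cones} gives a weight $\nu$ with the same support and with $\delta_3(\nu)=0$, within distance $\Gamma_{|Z|}\,\delta_3(\mu)$ of the restriction.

Regard $\nu$ as a weight on $[n]$, in which the elements of $S_0$ are coloops and the elements outside $S_0\cup Z$ are loops. The additional three-term relations have only infinite terms. So $\nu$ is exact by Theorem \ref{thm:BEW}, and $\nu^L$ is exact by Lemma \ref{lem:regexact}.

The support of $\nu$ is contained in that of $\mu$, and it contains every $B(J_s)$. Hence $\nu^L(J_s)=\nu(B(J_s))+L\,\omega(J_s)$ for large $L$. By \eqref{eq:reg}, $\mu^L$ and $\nu^L$ differ by at most $\Gamma_{|Z|}\,\delta_3(\mu)$ on the six sets. So the defect at $\mu^L$ is at most $4\Gamma_{|Z|}\,\delta_3(\mu)$.
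\end{proof}

\subsection{The proof of \ref{A:up} in Theorem \ref{thm:A}}

It remains to undo the regularization.

\begin{lem}\label{lem:limit}
Suppose that $|\overline{\mu^L}(I)-\mu(I)|\le\eta$ for all bases $I$ and all large $L$. Then $\dist(\mu)\le\eta$.
\end{lem}

\begin{proof}
Let $\mu_0$ be the weight that is $0$ on the support of $\mu$ and $\infty$ elsewhere. Since $\delta_3(\mu)<\infty$, we have $\delta_3(\mu_0)=0$. So $\mu_0$ is exact, and hence so is $\mu_0^L=L\omega$.

By \eqref{eq:reg}, $\mu^L-L\omega$ is bounded independently of $L$. By Lemma \ref{lem:intervals}, so is $\overline{\mu^L}-L\omega$. Thus $\overline{\mu^L}(J)\to\infty$ whenever $J$ is not a basis. Along a subsequence, $\overline{\mu^L}$ converges to a weight with the same support as $\mu$ and within $\eta$ of $\mu$. The limit is exact, because $\TrFl^{\geq0}_{\br;n}$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\ref{A:up}]
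By Section \ref{sec:background}, we may assume $\br=(1,\dots,k)$. Let $I$ be a basis and let $L$ be large. Then $\mu^L(I)=\mu(I)$ by \eqref{eq:reg}. Propositions \ref{prop:flips} and \ref{prop:local} give
\[
|\overline{\mu^L}(I)-\mu(I)|\le\Lambda_3\,k^2n\,\delta_3(\mu).
\]
Now apply Lemma \ref{lem:limit}.
\end{proof}

\section{Logarithmic bounds for small ranks}\label{sec:log}

Step 2 of Proposition \ref{prop:flips} removes the elements of $[n]$ one at a time. Here we remove many well-separated elements at once. We work with positive real numbers, and we move a bidiagonal matrix through a product of summation matrices. Commutations of this kind underlie Koev's algorithms for totally nonnegative matrices \cite{Koe07}. The \emph{flag minor} of a matrix on a column set $I$ is the minor in its first $|I|$ rows.

\begin{prop}\label{prop:real}
Let $p$ be a positive real function on the subsets of $[n]$ of size at most $b$, with $p_\emptyset=1$. Suppose that the ratio of the two sides of each relation \eqref{eq:inc} lies in $[e^{-\varepsilon},e^{\varepsilon}]$. Then there is a real $b\times n$ matrix whose flag minors $q_I$ are positive, agree with $p$ on intervals, and satisfy
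\[
|\log(q_I/p_I)|\le C\,b^3\log(2n/b)\,\varepsilon .
\]
\end{prop}

\subsection{A matrix with prescribed interval minors}

Fix $d\le b$ and $N\subseteq[n]$ with $|N|\ge d$. An \emph{$m$-interval} of $N$ is a set of $m$ consecutive elements of $N$. For a set $Y$, let $Y^-$, $Y^+$ and $Y^\circ$ be $Y$ with its largest element, its smallest element, and both of them removed. Put
\[
w(Y)=p_Y\quad\text{if }|Y|=1,\qquad\qquad w(Y)=\frac{p_Y\,p_{Y^\circ}}{p_{Y^-}\,p_{Y^+}}\quad\text{if }|Y|\ge2 .
\]
For each $m$-interval $Y$ of $N$ we define $u(Y)\in\RR^{d-m+1}$, by downward induction on $m$. For $m=d$ let $u(Y)=1$. For $m<d$, give the first $m$-interval the vector $(1,0,\dots,0)$, and require
\[
u(Y^+)-u(Y^-)=w(Y)\,(0,u(Y))\qquad\text{for every $(m+1)$-interval $Y$.}
\]
Let $U_m$ be the matrix whose columns are the vectors $u(Y)$ with $|Y|=m$. Let $W_m$ be the diagonal matrix of the corresponding $w(Y)$, and put $A^N=U_1W_1$. Decreasing $d$ only deletes the last rows of $A^N$.

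Suppose that the first row of a matrix $U$ consists of ones. Its \emph{difference matrix} $V$ is obtained by taking differences of successive columns and deleting the first row. Column operations give
\begin{equation}\label{eq:interlace}
q_{\{j_1<\dots<j_r\}}(U)=\sum_{j_1\le i_1<j_2\le i_2<\dots\le i_{r-1}<j_r}q_{\{i_1,\dots,i_{r-1}\}}(V),
\end{equation}
where $q$ denotes flag minors. The difference matrix of $U_m$ is $U_{m+1}W_{m+1}$. Hence all flag minors of the $U_m$ and of $A^N$ are positive. Moreover, the flag minor of $A^N$ on an interval $Y$ of $N$ is the product of $w$ over the nonempty subintervals of $Y$. This product telescopes to $p_Y$.

\begin{lem}\label{lem:delete}
Let $N'=N\setminus E$ have at least $d$ elements, and suppose that at least $d$ elements of $N'$ lie between any two elements of $E$. Then on subsets of $N'$, the flag minors of $A^N$ and $A^{N'}$ agree up to a factor $e^{2d^2\varepsilon}$.
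\end{lem}

\begin{proof}
Let $U'_m$ and $W'_m$ be the matrices for $N'$. For $m\le d$ we define a matrix $B_m$, with rows indexed by the $m$-intervals of $N$ and columns by the $m$-intervals $Y$ of $N'$. If $Y$ is an interval of $N$, its column is the unit vector at $Y$. Otherwise $Y=X\setminus e$, where $X$ is an $(m+1)$-interval of $N$ and $e\in X^\circ$. In that case the column has the two nonzero entries
\[
\alpha(Y)=\frac{p_{X^-}\,p_{X^+\setminus e}}{p_Y\,p_{X^\circ}}\ \text{ in row }X^-,\qquad
\beta(Y)=\frac{p_{X^+}\,p_{X^-\setminus e}}{p_Y\,p_{X^\circ}}\ \text{ in row }X^+ .
\]
It is convenient to allow $e=\max X$, where the formula gives $\alpha=1$ and we set $\beta=0$. Likewise we allow $e=\min X$, where the formula gives $\beta=1$ and we set $\alpha=0$.

By \eqref{eq:inc} with $S=X^\circ\setminus e$ and $j=e$, every column sum of $B_m$ lies in $[e^{-\varepsilon},e^\varepsilon]$. Let $\widehat B_m$ be $B_m$ with its columns rescaled to have sum $1$, and call the rescaled entries $\widehat\alpha$ and $\widehat\beta$. The support of each column of $B_m$ ends no later than the support of the next one begins. So each nonzero minor of $B_m$ is a single product of entries, with a positive sign.

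We claim that the flag minors of $U'_m$ and $U_mB_m$ agree up to a factor $e^{2d(d-m+1)\varepsilon}$. For $m=d$ this is the bound on the column sums. Let $m<d$. The first row of $U_m\widehat B_m$ consists of ones, and we compute the column of its difference matrix at an $(m+1)$-interval $Y$ of $N'$.

If $Y$ is an interval of $N$, this column is $w(Y)u(Y)$. Otherwise $Y=X\setminus e$, with $Y^\pm=X^\pm\setminus e$ and $Y^\circ=X^\circ\setminus e$. Using $\widehat\alpha+\widehat\beta=1$, we find that the column is
\[
\widehat\alpha(Y^-)\,w(X^-)\,u(X^-)+\widehat\beta(Y^+)\,w(X^+)\,u(X^+).
\]
Substituting the definitions gives the identities
\[
\alpha(Y^-)w(X^-)=\frac{p_{Y^\circ}\,p_{X^-}}{p_{Y^-}\,p_{X^\circ}}=w(Y)\alpha(Y),\qquad
\beta(Y^+)w(X^+)=\frac{p_{Y^\circ}\,p_{X^+}}{p_{Y^+}\,p_{X^\circ}}=w(Y)\beta(Y).
\]
So the difference matrix of $U_m\widehat B_m$ is $U_{m+1}\widetilde B\,W'_{m+1}$, where $\widetilde B$ is obtained from $B_{m+1}$ by multiplying each entry by a factor in $[e^{-\varepsilon},e^{\varepsilon}]$. The difference matrix of $U'_m$ is $U'_{m+1}W'_{m+1}$.

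By the Cauchy--Binet formula, replacing $\widehat B_m$ by $B_m$, or $\widetilde B$ by $B_{m+1}$, changes each flag minor by a factor at most $e^{d\varepsilon}$. The claim now follows from \eqref{eq:interlace} and downward induction. For $m=1$, the matrix $B_1$ selects the columns in $N'$, so the claim is the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Take the matrix $A^{[n]}$ with $b$ rows, and let $|I|=d$. Start from $N=[n]$, and repeat the following step until $N=I$. Number the elements of $N$ consecutively, and delete those elements of $N\setminus I$ whose numbers lie in one residue class modulo $d+1$. Choose the class so that at least $|N\setminus I|/(d+1)$ elements are deleted.

After $\lceil(d+1)\log(n/d)\rceil$ steps, at most $d$ elements outside $I$ remain, and $d$ further steps remove them. Lemma \ref{lem:delete} applies to each step, and the flag minor of $A^I$ on $I$ is $p_I$. The total logarithmic error is at most $Cd^3\log(2n/d)\,\varepsilon$. This bound is increasing in $d$.
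\end{proof}

\subsection{The proof of \ref{B:finite} and \ref{B:up} in Theorem \ref{thm:B}}

We may assume $\br=(1,\dots,k)$. Let $\lambda$ be a finite weight, and apply Proposition \ref{prop:real} to $p=e^{-T\lambda}$ with $\varepsilon=T\delta_3(\lambda)+\log2$. As $T\to\infty$, a subsequence of $-T^{-1}\log q$ converges. The limit is a finite weight with $\delta_3=0$ that agrees with $\lambda$ on intervals, so it is $\overline\lambda$. Hence
\begin{equation}\label{eq:logbound}
\max_I|\overline\lambda(I)-\lambda(I)|\le C\,k^3\log(2n/k)\,\delta_3(\lambda),
\end{equation}
which proves part \ref{B:finite}.

Now let $\mu$ be supported on any flag matroid. Every set of size at most $k$ is a union of at most $k$ intervals. So Proposition \ref{prop:local} gives $\delta_3(\mu^L)\le\Lambda_k\,\delta_3(\mu)$ for large $L$. Part \ref{B:up} follows from \eqref{eq:logbound} and Lemma \ref{lem:limit}. \qed

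\section{Lower bounds}\label{sec:lower}

If $k\ge2$, some finite weight violates a three-term relation, and every weight has $\dist\ge\delta/4$. After adjusting the constants, we may therefore assume $k\ge56$ in Theorem \ref{thm:A}\ref{A:low}, and that $n$ is large in terms of $k$ in Theorem \ref{thm:B}\ref{B:low}.

\subsection{A drifting solution of the octahedron recurrence}

We start from a two-periodic solution of the tropical octahedron recurrence and let its amplitude drift. Two-periodic solutions of the classical recurrence, and their linearizations, were studied by Di Francesco and Soto-Garrido \cite{DFSG14}.

Identify the lattice $\{y\in\ZZ^4:\sum y_i=0\}$ with $\{(t,u,v)\in\ZZ^3:t+u+v\text{ is even}\}$ by
\[
(t,u,v)=(y_1+y_3,\ y_1+y_2,\ y_1+y_4).
\]
Then $|y_i|\le(|t|+|u|+|v|)/2$. For $s\in\ZZ^4$ with coordinate sum $-2$, the six points $s+\be_i+\be_j$ with $i\neq j$ form an \emph{octahedron}. Its center $(t,u,v)$ has odd coordinate sum. The pairs of opposite vertices given by the partitions $13|24$, $12|34$ and $14|23$ are $(t\pm1,u,v)$, $(t,u\pm1,v)$ and $(t,u,v\pm1)$. The \emph{octahedron recurrence} for a function $g$ is
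\begin{multline}\label{eq:oct}
g(t+1,u,v)+g(t-1,u,v)\\
=\min\big(g(t,u+1,v)+g(t,u-1,v),\ g(t,u,v+1)+g(t,u,v-1)\big).
\end{multline}

Call a lattice point \emph{low} if $(u,v)$ is congruent modulo $2$ to $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ for $t\equiv0,1,2,3\pmod4$ respectively. Call it \emph{high} otherwise. In every octahedron, one of the two vertices $(t\pm1,u,v)$ is low and the other is high. Of the other two pairs of opposite vertices, one consists of low points and one of high points.

For a large constant $R$, put
\[
m(t)=\frac{t^4}{k}-Rt^2,\qquad A(t)=2m(t)-m(t+1)-m(t-1)=2R-\frac{12t^2+2}{k}.
\]
Define $f=m(t)$ at low points and $f=m(t)+A(t)$ at high points. We choose $R$ so that $A(t)>48k^3$ for $|t|\le k$.

For $g=f$, the right side of \eqref{eq:oct} is $2m(t)$, and the left side is $2m(t)-A(t)+A(t\pm1)$ for one choice of sign. Hence \emph{$f$ satisfies \eqref{eq:oct} up to an error $24$ on every octahedron in the slab $|t|\le k$.}

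\begin{lem}\label{lem:far}
Let $q$ be a positive integer with $8q\le k$. Suppose that $g$ satisfies \eqref{eq:oct} on every octahedron in the box $0\le t\le8q$, $|u|,|v|\le2q$. Then $|g-f|\ge24q^4/k$ at some point of this box.
\end{lem}

\begin{proof}
Suppose not. Since $A(t)>48q^4/k$, the minimum in \eqref{eq:oct} for $g$ is always attained by the low pair, so the recurrence is linear. Let $Z$, $X$, $Y$ be the unit shifts in $t$, $u$, $v$, and put $U=X+X^{-1}$ and $V=Y+Y^{-1}$. At a high point, subtract the equations of the octahedra centered just above and just below it. This gives
\[
(Z^2-Z^{-2})g=\begin{cases}(ZV-Z^{-1}U)\,g&\text{at high points with $t$ even,}\\[2pt]
(ZU-Z^{-1}V)\,g&\text{at high points with $t$ odd.}\end{cases}
\]
Let $Q$ be a low point with $t$ even. The points $Q\pm(2,0,0)$ are high with $t$ even. The points $Q+(1,0,\pm1)$ and $Q+(-1,\pm1,0)$ are high with $t$ odd. Applying the two equations in succession shows that $Pg(Q)=0$, where
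\begin{align*}
P&=(Z^2-Z^{-2})^2-(ZV-Z^{-1}U)(ZU-Z^{-1}V)\\
&=(Z^2+Z^{-2}-XY-X^{-1}Y^{-1})(Z^2+Z^{-2}-XY^{-1}-X^{-1}Y)\\
&=Z^{-4}\prod_{\epsilon,\epsilon'=\pm1}\big(Z^2X^\epsilon Y^{\epsilon'}-1\big).
\end{align*}
The derivation uses only points within distance $4$ of $Q$ in $t$, and within distance $2$ in $u$ and $v$.

Translation by any of the four vectors $w_1,\dots,w_4$ of the form $(2,\pm1,\pm1)$ preserves the set of low points with $t$ even. Sum the identity $Pg(Q)=0$ over $Q=(4,0,0)+\sum q_iw_i$ with $0\le q_i<q$. All points used lie in the box, and the sum telescopes to
\[
\sum_{F\subseteq[4]}(-1)^{|F|}\,g\Big(q\sum_{i\in F}w_i\Big)=0 .
\]
The same sum for $f$ is the fourth difference of $m$ with step $2q$, which is $384q^4/k$. There are sixteen terms, so $|g-f|\ge24q^4/k$ at one of them. This is a contradiction.
\end{proof}

\subsection{The proof of \ref{A:low} in Theorem \ref{thm:A}}

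Choose $d\in\br$ as close to $n/2$ as possible. Then $\min(d,n-d)\ge k/2$. Put $q=\lfloor k/56\rfloor$, and write
\[
d=x_1+\dots+x_4,\qquad n-d=z_1+\dots+z_4,\qquad\text{with integers }x_i,z_i\ge7q .
\]
Divide $[n]$ into consecutive intervals $N_1,\dots,N_4$, with $|N_i|=x_i+z_i$. For $I\subseteq[n]$, define a lattice point $y(I)$ by
\[
y_i(I)=|I\cap N_i|-x_i\quad(i=2,3,4),\qquad y_1(I)=-y_2(I)-y_3(I)-y_4(I).
\]
If $a\le|I|\le b$, then $t=-y_2-y_4$ satisfies $|t|\le k$. To see this, count the elements of $I$ in $N_2\cup N_4$ when $k=b$, and count the non-elements when $k=n-a$. Define
\[
\mu(I)=f(y(I))+G\,\|y(I)\|_2^2,
\]
where $G$ is larger than twice every value $|f(y(I))|$ that occurs.

\emph{The defect is at most $24$.} Consider a relation \eqref{eq:long}. Add $s-r$ dummy elements at the beginning of $I$ and count them in $N_1$. This changes all signs by a common factor. Let $D_i=|J\cap N_i|-|I\cap N_i|$, counting the dummies, so that $\sum D_i=2$.

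The sign of a term is the parity of the position of $j$ in $I\triangle J$. Let $\varsigma_i=(-1)^{D_1+\dots+D_{i-1}}$, which is the sign belonging to the first position in $N_i$. If $D_i\ge1$, the elements of $J\setminus I$ cannot all occupy even positions within $N_i$. So some term with $j\in N_i$ has sign $\varsigma_i$. If $D_i\ge2$, they cannot all occupy odd positions either, so terms of both signs occur in $N_i$.

Using the original $I$, put $\alpha=y(I)-\be_1$ and $\beta=y(J)+\be_1$. Then $\beta-\alpha=D$. Every term with $j\in N_i$ has the value
\[
f(\alpha+\be_i)+f(\beta-\be_i)-2GD_i+\text{a constant independent of $i$}.
\]
By the choice of $G$, the minimum is attained only in blocks where $D_i$ is largest. There are three cases.
\begin{itemize}
\item Some $D_i\ge2$. Then the minimum is attained with both signs, and the defect is $0$.
\item $D$ is a permutation of $(1,1,0,0)$. The two blocks with $D_i=1$ have equal values and opposite signs $\varsigma_i$. Again the defect is $0$.
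\item $D$ is a permutation of $(1,1,1,-1)$, with $D_l=-1$. Then $\varsigma_i=(-1)^{i-1}$. Up to a common constant, the three blocks $i\ne l$ give the sums of $f$ over the three opposite pairs of the octahedron with $s=\alpha-\be_l$. The pair $13|24$ comes from the block with $i\equiv l\pmod2$, whose sign $\varsigma_i$ is opposite to that of the other two. So both $\mu_+$ and $\mu_-$ are within $24$ above the overall minimum, and the defect is at most $24$.
\end{itemize}

\emph{The distance is at least $24q^4/k$.} Let $\nu$ be a finite exact weight. A lattice point $y$ in the box of Lemma \ref{lem:far} has $|y_i|\le6q$. Let $I(y)$ be the $d$-set formed by the first $x_i+y_i$ elements of each $N_i$, and put
\[
g(y)=\nu(I(y))-G\|y\|_2^2 .
\]
The six sets belonging to an octahedron are those of a relation \eqref{eq:GP}, with one of $h,i,j,l$ in each block. The term $G\|y\|_2^2$ contributes equally to the three opposite pairs. Hence $g$ satisfies \eqref{eq:oct}. By Lemma \ref{lem:far}, $\nu$ differs from $\mu$ by at least $24q^4/k$ at some $I(y)$.

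We conclude that $\dist(\mu)\ge24q^4/k\ge(q^4/k)\,\delta(\mu)$, where $q^4/k\ge ck^3$. Since $\mu$ is not exact, $\delta(\mu)>0$. \qed

\subsection{The proof of \ref{B:low} in Theorem \ref{thm:B}}

This is a version of the usual example showing that the logarithm in Gromov's theorem is necessary. By duality we may assume $k=b$. Let
\[
\mu(I)=-\sum_{i<j\in I}\log(j-i).
\]
The numbers $e^{-\mu(I)}$ are the flag minors of a Vandermonde matrix, so $\delta_3(\mu)\le\log2$. Let $\nu$ be exact and within $\eta$ of $\mu$.

Put $S=[1,k-2]$, and renumber the other elements $1,\dots,N$, where $N=n-k+2$. For $i<j<N$ define
\[
g(i,j)=\nu(SiN)+\nu(SjN)-\nu(Sij).
\]
For a constant $\gamma$ independent of $i$ and $j$, we have
\[
\Big|\,g(i,j)-\gamma-\log\frac{j-i}{(N-i)(N-j)}\Big|\le3\eta .
\]
The relation \eqref{eq:GP} for $(S;i,j,l,N)$ says that $g(i,l)=\max(g(i,j),g(j,l))$. Hence, with $h=\lfloor N/2\rfloor$, we have $g(1,h)=g(j,j+1)$ for some $j<h$. On the other hand,
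\[
g(1,h)\ge\gamma+\log\frac{h-1}{N^2}-3\eta,\qquad g(j,j+1)\le\gamma+\log\frac4{N^2}+3\eta .
\]
Therefore $6\eta\ge\log((h-1)/4)$. For large $n$ this gives $\dist(\mu)\ge c\log n$, and in particular $\delta_3(\mu)>0$. \qed

\end{document}
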